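# Fault-tolerant measurement-based quantum computation when a constant fraction of the resource state is corrupted

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Pauli measurement model of Silva, Danos, Kashefi and Ollivier [quant-ph/0611273], in which a graph state built from $|+\rangle$ and $|+_{\pi/4}\rangle$ is measured in the $X$ and $Y$ bases. We construct such a state, of degree three and on $N\,\mathrm{polylog}(N/\delta)$ qubits, that simulates any circuit of size $N$ to error $\delta$ even when an adversary controls a constant fraction of all its qubits. The bound is on the total number of corrupted qubits, not on the number per time step. The corrupted set is arbitrary, provided it is chosen without knowledge of the random choices of the classical controller. The computation is placed at random in an expanding square complex and connected by syndrome-extracting teleportations. As a consequence, there is a bounded-degree commuting Hamiltonian for which every state of small constant energy density is a universal resource. If corruption is counted in registers of constant size, any fraction below $1/4$ can be tolerated.

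## 1 Introduction

In one-way quantum computation [1], all entanglement is created at the start and the computation proceeds by single-qubit measurements. The model can be made fault-tolerant by simulating fault-tolerant circuits [2,3] or by topological methods [4]. Silva, Danos, Kashefi and Ollivier [5] introduced the *Pauli measurement model* (PMM) and showed how to protect its patterns directly with Knill's syndrome-extracting teleportation [6]. They considered independent failures, and relied on numerical evidence for the existence of a threshold.

Much stronger noise can now be handled in the circuit model. Breuckmann, Golowich and Vazirani [7] tolerate an almost linear number of adversarial faults per time step, and Gay and Granha Jeronimo [8] tolerate a constant fraction per time step. Some restriction of this kind is unavoidable for circuits. A circuit of depth greater than $1/\varepsilon$ has a time step containing less than an $\varepsilon$ fraction of its locations, and an adversary with that budget can erase the whole step. A graph state that simulates a circuit layer by layer inherits this weakness.

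This paper shows that the one-way model does not need the restriction. A graph state has no built-in direction of time, so the controller can decide where each step takes place after the damage has been done. We prove that a fixed PMM resource remains universal when a constant fraction of *all* its qubits, or of all the operations that prepare and measure it, is corrupted. We know of no earlier resource with this property, and no lattice resource can have it unless BQP = BPP. Our adversary must choose her targets in advance, whereas those of [7,8] may choose them adaptively, so the models are not nested. Unlike [7,8], we assume neither encoded inputs nor an ideal final quantum decoder.

The result also bears on which states are universal resources. Robustness has been established for thermal noise [4,9] and for ground states in symmetry-protected phases [10,11]. For our Hamiltonian, a bound on the energy density is the only assumption needed.

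Several ingredients come from earlier work.

- Connecting most pairs of nodes in a sparse corrupted network is the classical problem of almost-everywhere transmission [12], recently solved efficiently at constant degree using high-dimensional expanders [13].
- One-shot planar quantum wires were sketched in [14] and proved to tolerate local stochastic noise in [15]. Fault-tolerant wires were used to change the connectivity of a computation in [16].
- We use the sparse fault sets and level reduction of [17,18], the ancilla distillation of [20], and the left-right Cayley complexes of [21].
- Secret random placement in a graph of unbounded degree is used for verification in [22]. Secret use of links has also been shown to help quantum memories, by Zhang and Liu (see [8, Sec. 1.4]).

The main new step is a random embedding of a concatenated wire under which every sufficiently small fixed set of corrupted sites is likely to be correctable.

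We first fix the model and state the theorem. We then treat random corruption by simulation, and reduce worst-case corruption to random corruption by a direct transformation of patterns.

## 2 One-way quantum computation with corrupted qubits

A *resource* is a graph $\Gamma$ with a label $\alpha_v\in\{0,\pi/4\}$ on each vertex. Its state is
$$|\Gamma\rangle=\prod_{uv\in E(\Gamma)}CZ_{uv}\bigotimes_v|+_{\alpha_v}\rangle,\qquad |+_\alpha\rangle=\frac{|0\rangle+e^{i\alpha}|1\rangle}{\sqrt2}.$$
A *pattern*, denoted by a gothic letter, is a resource together with a *controller*. The controller is a noiseless polynomial-time classical algorithm, which may toss coins. It measures qubits one at a time in the $X$ or $Y$ basis, and finally outputs a string. A known $Z$ on a qubit only flips its outcome, and the controller corrects such byproducts without further mention.

In a run with *corrupted set* $B$, the qubits of $|\Gamma\rangle$ in $B$ are handed to an adversary. She has unlimited quantum memory and computing power, sees everything the controller does, and supplies the outcome whenever a qubit in $B$ is measured. The set $B$ may depend on the computation, but not on the controller's coins.

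This covers faulty operations. Let $B_0$ be the set of qubits touched by a faulty preparation, gate, storage step or measurement. The $CZ$ gates that avoid $B_0$ can be performed first, and the rest of the preparation involves only $B_0$ and its neighbours. In a graph of degree three, $f$ arbitrary faults are therefore covered by a set $B$ with $|B|\le 6f$.

A random set $B$ is *$\eta$-local* if $\Pr[W\subseteq B]\le\eta^{|W|}$ for every set $W$. A pattern with corrupted set $B$ *simulates* another pattern with corrupted set $B'$ if, for every adversary against the first, some adversary against the second gives the same output distribution.

We need two standard constructions.

**Lemma 1.** *For each $d$ there is a graph $K_d$, with all labels $0$ and with $d$ marked vertices called legs, that has the following property. For every $d$-qubit stabilizer state $\psi$, some fixed choice of $X$ and $Y$ measurements on the other vertices leaves the legs in $\psi$, up to a Pauli operator determined by the outcomes.*

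*Proof.* Allow $Z$ measurements at first. Take vertices $x_1,\dots,x_d$ and, for each pair, a vertex adjacent to both. Measuring that vertex in $Z$ removes it. Measuring it in $Y$ joins the pair, up to phase gates $S^{\pm1}$. This gives any graph state on the $x_i$, up to local Clifford gates.

Attach to $x_i$ a path of three edges ending in the $i$th leg. Measuring the first three vertices of the path in $X$ or $Y$ applies any chosen $HS^aHS^bHS^c$ with $a,b,c\in\{0,1\}$, up to a Pauli operator. These products include all six single-qubit Clifford gates modulo Paulis. Every stabilizer state is locally Clifford equivalent to a graph state [23], so every $\psi$ is obtained.

To eliminate $Z$ measurements, attach a pendant vertex to each non-leg vertex $v$. Measuring the pendant in $X$ measures $Z_v$. Measuring it in $Y$ applies $S^{\pm1}$ to $v$, after which either $X_v$ or $Y_v$ can still be measured. ∎

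A copy of $K_d$ is a *cell*, and an edge between legs of different cells is a *link*. Measuring both ends of a link in $X$ is a Bell measurement up to a Hadamard gate on one end, as in the teleportation pattern of [5]. We always absorb this Hadamard gate into the state produced by a cell.

**Lemma 2.** *Let $\mathfrak P$ have $n$ vertices and maximum degree $\Delta\ge1$. There is a pattern of maximum degree three, on at most $2\Delta n$ vertices, whose resource depends only on that of $\mathfrak P$. With any corrupted set $B$, it simulates $\mathfrak P$ with a corrupted set that is determined by $B$ and has size at most $(\Delta+1)|B|$.*

*Proof.* Replace a vertex $v$ of degree $d\geq1$ by a path $v_1w_1v_2\cdots w_{d-1}v_d$. The vertex $v_i$ carries the $i$th edge of $v$, the vertex $v_1$ has label $\alpha_v$, and the other labels are $0$.

Measuring the $w_i$ in $X$ copies the computational-basis value of $v_1$ to each $v_i$, with a known offset. Measuring $v_2,\dots,v_d$ in $X$ removes the copies. All these outcomes are uniform, and they leave the original state on the vertices $v_1$, up to known $Z$ operators.

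Let $D$ be the set of vertices whose paths meet $B$, and give the adversary against $\mathfrak P$ the set $D$ and its neighbours. She undoes the gates at $D$, carries out the construction herself on the qubits she holds, and draws uniform outcomes for the other paths. This reproduces the run. ∎

Our main result is the following. Circuits start from $|0\rangle$ states and end with $Z$ measurements.

**Theorem 1.** *There is a constant $\varepsilon>0$ such that, for all $N\geq2$ and $0<\delta<1/2$, one can efficiently construct a resource $\Gamma$ of maximum degree three on $n=N\,\mathrm{polylog}(N/\delta)$ vertices with the following property. For every Clifford+$T$ circuit $C$ with at most $N$ locations there is a controller, efficiently computable from $C$, whose output is within total variation distance $\delta$ of the output of $C$, for every corrupted set of at most $\varepsilon n$ vertices and every adversary.*

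The theorem contains an ordinary threshold theorem for the PMM. Indeed, an $\eta$-local set with $\eta\le\varepsilon/2e$ has more than $\varepsilon n$ elements with probability at most $2^{-\varepsilon n}$.

## 3 Fault-tolerance

### 3.1 Simulation approach

We use the threshold theorem for local stochastic noise [17–19] in the following form. There is a constant $p_0>0$ such that a circuit $C$ with $N$ locations can be efficiently compiled into a circuit $C'$ with $N\,\mathrm{polylog}(N/\delta)$ locations. Each location of $C'$ involves at most two qubits, fixed in advance. It is a preparation of $|0\rangle$ or $|+_{\pi/4}\rangle$, a $Z$ measurement, or a Clifford gate that may be selected by efficient classical control. If an adversary performs arbitrary operations at a $p_0$-local set of locations, the decoded output of $C'$ is within $\delta$ of the output of $C$. Since correctness is proved for arbitrary faults, she may keep a quantum memory and read the classical record.

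The passage to patterns follows [2,3,5]. We include it in the form that we need.

**Proposition 3.** *There are constants $\Delta$ and $\eta>0$ such that $C$ can be efficiently compiled into a pattern $\mathfrak F$ of maximum degree at most $\Delta$ on $N\,\mathrm{polylog}(N/\delta)$ vertices, whose output is within $\delta$ of that of $C$ whenever the corrupted set is $\eta$-local.*

*Proof.* Give each location of $C'$ a *piece*. This is a single vertex labelled $\pi/4$ for a preparation of $|+_{\pi/4}\rangle$, and a cell $K_4$ otherwise. Link each output leg to the input leg of the next location on that qubit.

Process the locations in order. A cell produces $|0\rangle$ for a preparation or a measurement, and the Choi state of the gate otherwise. Its incoming links are then Bell-measured. This teleports the data through the gate, or measures it. All byproducts are Pauli operators and are tracked classically.

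Call a location faulty if its piece or an adjacent piece meets $B$. Let $c$ be the size of $K_4$. Each faulty location is caused by one of at most $5c$ vertices, and each vertex affects at most five locations. The faulty set is therefore $5c\eta^{1/5}$-local, and so $p_0$-local for small $\eta$.

A link between a faulty and a non-faulty piece avoids $B$, so its gate can be delayed until it is needed. An adversary against $C'$ can thus keep all the faulty pieces in her memory. She takes in the inputs and releases the output legs at the appropriate times, and she samples the teleportation outcomes of the other pieces herself. This reproduces the run of $\mathfrak F$. ∎

Theorem 1 cannot be obtained on a lattice. Suppose that $\Gamma$ is a subgraph of $\mathbb Z^D$ with $D$ fixed, and put $m=\lceil D/\varepsilon\rceil$. For each coordinate, corrupt the least populated residue class modulo $m$. This uses at most $\varepsilon n$ vertices. If the adversary measures them in $Z$, what remains is a product of states on at most $m^D$ qubits each, and the whole run can be simulated classically in polynomial time.

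### 3.2 Intrinsic fault-tolerance

We will place the vertices of $\mathfrak F$ at random sites of an expander and create each edge from a Bell pair. Random sites are a logarithmic distance apart, so a path between them will typically meet the corrupted set. We therefore make each Bell pair with a two-dimensional wire that corrects its own errors.

#### 3.2.1 Encoded computation

A *subspace state* is the uniform superposition $|\mathcal V\rangle$ over a subspace $\mathcal V\subseteq\mathbb F_2^m$. A *tile* is a unit square with a qubit, or leg, on some of its four sides, and with these legs in a subspace state. There are also two *port tiles*. They hold the pair $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$ between the east or west leg and an additional qubit, the *port*.

A *network* is a rectangular array of tiles in which facing legs are Bell-measured. Its output consists of the ports and the legs on the boundary. A *fault* is a Pauli operator on the qubits of one tile. Faults and outcomes affect only the signs of the output stabilizers, so the output is always a fixed state up to a Pauli operator.

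The Choi states of a wire, of two crossing wires and of a CNOT are subspace states. A tile holding $|0\rangle$ or $|+\rangle$ serves as a preparation or, at the end of a wire, as a measurement. By gate teleportation, any circuit of these operations can be drawn as a network in which each tile carries one operation or at most two wire segments.

Encode each leg in the $[[49,1,9]]$ code obtained by concatenating the seven-qubit code with itself, and leave ports unencoded. The state $\psi$ of a tile becomes another subspace state $\bar\psi$.

**Lemma 4.** *There is a constant $Q\ge2$ such that, for each tile $\psi$, there is a $Q\times Q$ network, called its block, with output $RE\bar\psi$. Here $R$ is a Pauli operator computed from the outcomes. The Pauli error $E$ is trivial if there are no faults, and has weight at most two if one tile is faulty.*

*The encoded legs occupy fixed positions on the corresponding sides, the same on opposite sides. The port of a left or right port tile lies in a port tile at the lower left or lower right corner, respectively.*

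*Proof.* Write $\bar\psi=|\mathcal V\rangle$. Prepare nine copies, indexed by $(a,b)\in\{1,2,3\}^2$, using CNOT circuits drawn in disjoint regions that no other wire enters. Then distil them in two stages, as in [20].

1. For each $a$, apply transversal CNOTs from copy $(a,1)$ to copies $(a,2)$ and $(a,3)$. Measure the latter in $Z$, obtaining $y_2$ and $y_3$. If $y_2\equiv y_3\pmod{\mathcal V}$, correct copy $(a,1)$ by $X^{y_2}$.
2. Apply transversal CNOTs from copies $(2,1)$ and $(3,1)$ to copy $(1,1)$. Measure the former in $X$, obtaining $z_2$ and $z_3$. If $z_2\equiv z_3\pmod{\mathcal V^\perp}$, correct copy $(1,1)$ by $Z^{z_2}$.

The corrections are only recorded in $R$. Copy $(1,1)$ is routed to the required positions. Without faults the output is exact, because a transversal CNOT preserves $|\mathcal V\rangle|\mathcal V\rangle$.

Suppose that the faulty tile lies in a preparation region. Then one copy $(a,b)$ has an arbitrary Pauli error and everything else is perfect. If $b=1$, both $y_2$ and $y_3$ equal its $X$ error modulo $\mathcal V$, and that error is removed. If $b\ne1$, one of them lies in $\mathcal V$, so any correction is a stabilizer. In both cases copy $(a,1)$ leaves the first stage with only a $Z$ error. The same argument shows that the second stage leaves no error.

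Suppose instead that the faulty tile lies elsewhere. It then affects a set $I$ of at most two positions within the copies. Transversal gates keep all errors on $I$, and any correction is supported on $I$ up to a stabilizer. Hence $E$ is supported on $I$.

There are finitely many tiles, so a single $Q$ is large enough for all the drawings. ∎

#### 3.2.2 Syndrome extraction

The *refinement* of a network is obtained by replacing every tile by its block. Each Bell measurement then becomes a transversal Bell measurement between two code blocks. This is the syndrome-extracting teleportation of [5,6].

**Lemma 5.** *Let $\mathcal N$ be a network whose only outputs are ports. Suppose that the port blocks of its refinement contain no faults. From the outcomes of the refinement one can compute outcomes for $\mathcal N$ and a Pauli operator $R$ with the following property. The output of the refinement is $R$ times the output of $\mathcal N$ with those outcomes, where $\mathcal N$ has faults only at tiles whose blocks contain at least two faulty tiles.*

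*Proof.* Let $J$ be the encoding isometry, which is real. After absorbing the known Pauli operators of Lemma 4, a transversal Bell measurement has an outcome given by a 49-qubit Pauli operator $g$. Let $E$ be the product of the errors on the two encoded legs. Up to a scalar, the measurement applies
$$\langle\Phi|^{\otimes49}(gEJ\otimes J)\ \propto\ \langle\Phi|(J^\dagger gEJ\otimes I).$$
This vanishes unless $g$ and $E$ have the same syndrome. When they do, it is a logical Bell measurement whose outcome is the logical class of $gE$.

The decoder reports the class of $gE'$, where $E'$ has minimum weight among operators with the syndrome of $g$. If each of the two blocks has at most one faulty tile, then $E$ has weight at most four and the report is correct. Otherwise the report is wrong by at most a logical Pauli operator, which we charge to a block with two or more faulty tiles. The ports themselves carry no error, by Lemma 4. ∎

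Let $\mathcal W_0$ be a row of $\ell\geq2$ tiles, with a port tile at each end and horizontal Bell pairs in between. Its $k$-fold refinement is the *wire* $\mathcal W_k$. With $L=Q^k$, its tiles are indexed by $0\le i<\ell L$ and $0\le j<L$, and its ports are at $(0,0)$ and $(\ell L-1,0)$.

For $0\le t\le k$, partition the wire into squares of side $Q^t$, called *level-$t$ blocks*. Given a set of tiles, call a level-0 block *bad* if it belongs to the set. Call a level-$(t+1)$ block bad if it contains at least two bad level-$t$ blocks. The set is *benign* if

- no level-$k$ block is bad, and
- for $1\le t\le k$, the level-$t$ blocks containing the ports contain no bad level-$(t-1)$ block.

Applying Lemma 5 $k$ times reduces a wire with benign faults to a fault-free $\mathcal W_0$, which performs entanglement swapping. This proves the following.

**Corollary 6.** *There is a Pauli operator $R(m)$, efficiently computable from the outcomes $m$ alone, such that the output of $\mathcal W_k$ is proportional to $R(m)|\Phi\rangle$ whenever the faults lie in a benign set.*

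#### 3.2.3 Random placement of a wire

We use the Ramanujan graphs of Lubotzky, Phillips and Sarnak [24]. Let $r\equiv1\pmod4$ and $p\equiv1\pmod{4r}$ be primes. The group $G=\mathrm{PSL}_2(\mathbb F_p)$ then has an explicit symmetric generating set $\Sigma$ of size $r+1$. Its Cayley graph has girth at least $2\log_rp$, and all its nontrivial eigenvalues are at most $2\sqrt r$ in absolute value.

Fix $s_0\in\Sigma$, and define the set of *letters*
$$A=\{s_0s:\ s\in\Sigma\setminus\{s_0,s_0^{-1}\}\}.$$
On functions of mean zero, averaging over left translations by $A$ has norm at most $(2\sqrt r+2)/(r-1)$. The same holds for right translations. We fix $r$ so that this is at most
$$\lambda:=Q^{-8},$$
and let $p$ grow. The letters have three properties.

**(A1)** Let $D,D'\subseteq G$ have density $\mu$, and let $h\in G$ and $a\in A$ be independent and uniform. Then $\Pr[h\in D',\ ah\in D]\le\mu^2+\lambda\mu$, and likewise with $ha$ in place of $ah$.

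**(A2)** A product of $m$ independent uniform letters, interleaved with fixed group elements, takes each value with probability within $\lambda^m$ of $1/|G|$.

**(A3)** A nonempty product of fewer than $\log_rp$ letters is not the identity.

The first two follow from the norm bound. The third holds because such a product is a reduced word in $\Sigma$ that is shorter than the girth.

Put $\ell=\lceil\log_2|G|\rceil+2$, and let $k$ be least with $Q^{4k}\ge\ell$. Then $L<Q\ell^{1/4}$, and the wire has
$$\sigma=\ell L^2=O(\log^{3/2}|G|)$$
tiles.

Choose independently and uniformly an element $g\in G$, *low letters* $\mathsf a_{t,x},\mathsf b_{t,x}\in A$ for $0\le t<k$ and $1\le x<Q$, and *top letters* $c_1,\dots,c_{\ell-1}\in A$. If $L$ divides $i\geq1$, set $a_i=c_{i/L}$. Otherwise write $i=Q^t(Qq+x)$ with $1\le x<Q$, and set $a_i=\mathsf a_{t,x}$. For $1\le j<L$, define $b_j$ from the $\mathsf b_{t,x}$ in the same way. Place tile $(i,j)$ at
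$$\varphi(i,j)=u_i\,g\,v_j,\qquad u_i=a_i\cdots a_1,\quad v_j=b_1\cdots b_j .$$

Horizontal neighbours differ by a letter on the left, and vertical neighbours by a letter on the right. Given all the letters, each $\varphi(i,j)$ is uniform. We call this distribution the *reference law*.

The low letters are reused so that all blocks of one level have the same shape. If $i_0$ and $j_0$ are multiples of $Q^t$, with $t\le k$, then
$$\varphi(i_0+i,j_0+j)=u_i\,\varphi(i_0,j_0)\,v_j\qquad(0\le i,j<Q^t).\tag{1}$$
The corrupted tiles will be far from independent. However, a block is bad only when two of its sub-blocks are, so the pairwise estimate (A1) is enough.

**Lemma 7.** *Let $D\subseteq G$ be any set, of density $\mu$. Under the reference law:*

*(a) $\varphi^{-1}(D)$ fails to be benign with probability at most $3\mu/\lambda$.*

*(b) $\varphi$ fails to be injective with probability tending to $0$ as $p\to\infty$.*

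*(c) Given the low letters, the pair of port positions takes each value in $G\times G$ with probability at least $1/(2|G|^2)$.*

*Proof.* (a) By (1), a level-$t$ block is bad exactly when the image of its lower left corner lies in a certain set $D_t\subseteq G$. This set depends only on $D$ and on the low letters with first index less than $t$. Let $\mu_t$ be its density, so that $\mu_0=\mu$.

An element $h$ lies in $D_{t+1}$ when at least two of the elements
$$h_{x,y}=u_{xQ^t}\,h\,v_{yQ^t}\qquad(0\le x,y<Q)$$
lie in $D_t$. Take $h$ uniform, and consider two distinct index pairs $(x,y)$ and $(x',y')$.

If $x<x'$, then $h_{x',y'}=\mathsf a_{t,x'}\,w\,h_{x,y}\,w'$, where none of $w$, $w'$ and $h_{x,y}$ involves the letter $\mathsf a_{t,x'}$. Condition on all the other letters and apply (A1) with $D'=wD_tw'$. Both elements lie in $D_t$ with probability at most $\mu_t^2+\lambda\mu_t$. If $x=x'$ and $y<y'$, the same argument applies with $\mathsf b_{t,y'}$ on the right.

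Summing over pairs gives
$$\mathbb E[\mu_{t+1}\mid\text{letters with first index}<t]\le\tfrac12Q^4(\mu_t+\lambda)\mu_t.\tag{2}$$

Let $\tau$ be the first $t\le k$ with $\mu_t>\lambda$, or $\infty$ if there is none. Put $\xi_t=\mathbb E[\mu_t\mathbf 1_{\tau\ge t}]$. By (2), $\xi_{t+1}\le Q^4\lambda\,\xi_t$, so
$$\xi_t\le Q^{-4t}\mu .$$
Markov's inequality gives $\Pr[\tau=t]\le\xi_t/\lambda$, and hence $\Pr[\tau\le k]\le2\mu/\lambda$.

The corner of a block is uniform given the letters. So the probability that a given level-$t$ block is bad and $\tau>k$ is at most $\xi_t$. Benignity concerns $\ell$ blocks of level $k$ and $2Q^2$ blocks of each lower level. It therefore fails with probability at most
$$\frac{2\mu}\lambda+\ell Q^{-4k}\mu+2Q^2\sum_{t<k}Q^{-4t}\mu\le\frac{2\mu}\lambda+(1+4Q^2)\mu\le\frac{3\mu}\lambda .$$

(b) Suppose that $\varphi(i,j)=\varphi(i',j')=h$ for two distinct tiles. Then $h=whw'$, where $w=u_{i'}u_i^{-1}$ and $w'=v_j^{-1}v_{j'}$.

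If $j\ne j'$, then $w'\neq1$ by (A3), because $L<\log_rp$ for large $p$. The solutions $h$ lie in one coset of the centralizer of $w'$, which is a proper subgroup and has index at least $p$ for large $p$. Since $h$ is uniform given the letters, this case has probability at most $1/p$.

If $j=j'$, we need $w=1$. By (A3), this requires $|i-i'|\ge\log_rp$. Then $w$ or its inverse contains at least $m=\lfloor(\log_rp)/L\rfloor=\Omega(\log^{3/4}p)$ top letters, each once. By (A2), this case has probability at most $1/|G|+\lambda^m$.

There are at most $\sigma^2=O(\log^3p)$ pairs of tiles, so the total tends to zero.

(c) The ports are at $g$ and $u_{\ell L-1}g$. The word $u_{\ell L-1}$ contains each top letter once. Apply (A2), noting that $\lambda^{\ell-1}\le1/(2|G|)$. ∎

Part (c) lets us place a wire between prescribed sites. Choose the low letters uniformly. Then choose the top letters uniformly among the sequences that give the required endpoint, which can be done in time polynomial in $|G|$ by counting walks. When the two prescribed sites are independent and uniform, the resulting law has density at most $2$ with respect to the reference law.

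#### 3.2.4 Performing the computation

We can now transform an arbitrary pattern of bounded degree.

**Theorem 2.** *For every $\Delta$ and $\eta>0$ there is an $\varepsilon'>0$ with the following property. For every $M\ge2$ one can efficiently construct a resource $\Gamma'$ with $O(M\log^3M)$ vertices and degree bounded in terms of $\Delta$. Every pattern $\mathfrak F$ with at most $M$ vertices and maximum degree at most $\Delta$ can be efficiently compiled into a pattern on $\Gamma'$. With any corrupted set of at most $\varepsilon'|\Gamma'|$ vertices, this pattern simulates $\mathfrak F$ with an $\eta$-local corrupted set. The bases of all added measurements depend only on the coins.*

*Proof.* **The resource.** There is one *site* for each $h\in G$. It contains two *data qubits*, labelled $0$ and $\pi/4$, and one cell $K_{4|A|+2}$ for each of $2\Delta-1$ colours.

For every $a\in A$, the cell of a given colour at $h$ is linked to the cells of that colour at $ah$ and at $ha$. Each link uses its own pair of legs. The two remaining legs of each cell are joined to the two data qubits of its site. A site has a constant number $c_0$ of vertices and at most $4|A|$ adjacent sites.

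**The controller.** Colour the edges of $\mathfrak F$ properly with the $2\Delta-1$ colours, and fix an order on its vertices and edges.

Give each vertex $u$ an independent uniform site $g_u$. *Drop* $u$ if an earlier vertex has the same site. Otherwise represent $u$ by the data qubit at $g_u$ with label $\alpha_u$.

For each edge $uv$, sample a wire from $g_u$ to $g_v$, in the cells of that edge's colour. *Reject* it if it is not injective, or if it meets a previously sampled wire of the same colour. *Lay* it if it is not rejected and neither endpoint is dropped.

The measurements are made in three steps.

1. Measure the interiors of all cells. A cell on a laid wire produces the state of its tile, with the port, if there is one, on the leg joined to the relevant data qubit. Every unused leg is put in $|0\rangle$. Bell-measure the links of the laid wires. We put a Hadamard gate on one port of each wire, so that the intended output is $CZ|{+}{+}\rangle$.
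2. Measure the ports of the laid wires in $X$.
3. Run the controller of $\mathfrak F$ on the data qubits, using outcome $0$ for a dropped vertex.

Step 2 creates the edges of $\mathfrak F$. Suppose the ports are in $CZ|{+}{+}\rangle$ and give outcomes $s,t$. Data qubits with computational-basis values $x,y$ then acquire an amplitude proportional to
$$\sum_{z,z'\in\{0,1\}}(-1)^{zz'+z(x+s)+z'(y+t)}=2(-1)^{(x+s)(y+t)}.\tag{3}$$
Thus the outcomes are uniform, and the effect is a $CZ$ gate with known $Z$ byproducts. A known Pauli operator on the ports merely relabels $s$ and $t$.

**The induced corrupted set.** Fix $B$. Call a site *tainted* if it or an adjacent site meets $B$. The tainted sites form a set $D$ of density
$$\mu\le(4|A|+1)c_0\varepsilon'.$$
We use the following terms.

- A vertex of $\mathfrak F$ is *lost* if it is dropped or its site is tainted.
- An edge is *broken* if its wire is rejected or $\varphi^{-1}(D)$ is not benign.
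- An edge is *good* if it is not broken and has no lost endpoint.

Let $B'$ consist of the lost vertices and the endpoints of all edges that are not good. It is determined by $B$ and the coins.

Given the sites of the earlier vertices, a vertex is lost with probability at most $\mu+M/|G|$.

Edges of one colour have disjoint endpoints, so their wires are independent. The earlier wires of that colour occupy at most $M\sigma$ sites. Given these wires, Lemma 7 and the density bound show that an edge is broken with probability at most
$$2\left(\frac{3\mu}{\lambda}+o(1)+\frac{M\sigma^2}{|G|}\right).$$

Fix a constant $\eta_1>0$. Both probabilities are at most $\eta_1$ if $\varepsilon'$ is a small enough constant and $|G|$ is a large enough multiple of $M\log^3M$. Such a group exists, because for large $x$ the interval $[x,2x]$ contains a prime congruent to $1$ modulo $4r$. Consequently the lost vertices form an $\eta_1$-local set, and so do the broken edges of each colour.

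Now suppose that $W\subseteq B'$. Every $u\in W$ has a witness, which is a lost vertex equal or adjacent to $u$, or a broken edge at $u$. There are at most $(2\Delta+1)^{|W|}$ ways to assign witnesses.

One witness serves at most $\Delta+1$ vertices. The witnesses fall into $2\Delta$ classes, namely the vertices and the edge colours. So some class contains at least $|W|/(2\Delta(\Delta+1))$ distinct witnesses, and
$$\Pr[W\subseteq B']\le\left((2\Delta+1)\,\eta_1^{1/(2\Delta(\Delta+1))}\right)^{|W|}.$$
For small enough $\eta_1$, the set $B'$ is $\eta$-local.

**Good edges are exact.** Fix the coins. The port sites of a good edge avoid $B$. The gates between these ports and their data qubits therefore commute with everything in step 1, and we postpone them. Let $U$ be the product of all the other $CZ$ gates that are not inside a cell.

We may assume that the adversary announces an outcome by replacing her qubit with the corresponding eigenstate. Fix all outcomes of step 1 and a Kraus branch of her action. She then applies an operator $O$ supported on $B$ and her memory. We have $OU=UO'$, where $O'$ is supported on the tainted sites and her memory.

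Consider one good edge, and expand $O'$ in Pauli operators on the cells of its wire. In each term, every cell produces its intended state up to the Pauli operator recorded by the controller, with a further unknown Pauli operator if its site is tainted. The unused legs are $Z$ eigenstates, so the edges at those legs do not entangle the wire with anything else.

The term is therefore an execution of $\mathcal W_k$ with faults in a benign set. By Corollary 6, it leaves the ports in the intended state, up to a Pauli operator that depends only on the outcomes. This state is the same for every term. Hence the ports are in that state, unentangled from everything else, for the full operator $O$ as well. By (3), step 2 implements the edge exactly.

**The simulation.** An adversary against $\mathfrak F$ who holds $B'$ proceeds as follows. She undoes the $CZ$ gates on all edges that are not good, which she can do because she holds both endpoints. This isolates every lost vertex, and she discards the dropped ones.

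She prepares all the remaining qubits of $\Gamma'$ herself. She applies every gate of $\Gamma'$ except those joining a data qubit to a port of a good edge, and those at data qubits she does not hold. She then runs steps 1 and 2 against the original adversary, drawing uniform outcomes for the ports of good edges.

The omitted gates have only two effects. The ports of good edges create the $CZ$ gates that are already present in the state of $\mathfrak F$. The unused legs at an untainted site contribute known $Z$ operators. Her state and transcript therefore agree with those of the real run, up to $Z$ byproducts that she knows and the controller corrects.

In step 3 she continues to run the original adversary, translating outcomes by these byproducts, and answers $0$ for dropped vertices. The output distribution is the same. ∎

*Proof of Theorem 1.* Take $\Delta$, $\eta$ and $\mathfrak F$ from Proposition 3, and let $M=N\,\mathrm{polylog}(N/\delta)$ bound the size of $\mathfrak F$ over all circuits $C$. Apply Theorem 2 and then Lemma 2. The resulting resource depends only on $N$ and $\delta$.

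If $\Gamma'$ has maximum degree $\Delta'$, take $\varepsilon=\varepsilon'/(2\Delta'(\Delta'+1))$. A corrupted set of size at most $\varepsilon n$ induces one of size at most $\varepsilon'|\Gamma'|$ in $\Gamma'$. That set in turn induces an $\eta$-local set in $\mathfrak F$, and Proposition 3 bounds the error by $\delta$. ∎

### 3.3 Low-energy states and larger registers

The state $|\Gamma\rangle$ of Theorem 1 is the unique ground state of
$$\mathcal H=\sum_v\frac{1-P_v}{2},\qquad P_v=(\cos\alpha_v\,X_v+\sin\alpha_v\,Y_v)\prod_{u\sim v}Z_u .$$
The terms commute. Each acts on at most four qubits, and each qubit appears in at most four terms.

**Corollary 8.** *For every circuit $C$ as in Theorem 1 there is a controller, using only $X$ and $Y$ measurements, that simulates $C$ on any $n$-qubit state $\rho$ with error at most*
$$\delta+\frac{\operatorname{tr}(\rho\mathcal H)}{\varepsilon n}.$$

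*Proof.* Let $P$ be a uniformly random product of the $P_v$. It is a tensor product of single-qubit unitaries, each of which permutes $\pm X,\pm Y$ under conjugation. By relabelling bases and outcomes, the controller of Theorem 1 can therefore be run on $P\rho P^\dagger$.

Averaging over $P$ dephases $\rho$ in the joint eigenbasis $\{Z^e|\Gamma\rangle:e\in\mathbb F_2^n\}$. In the resulting mixture $\mathbb E|e|=\operatorname{tr}(\rho\mathcal H)$, and $e$ is independent of the remaining coins. A run on $Z^e|\Gamma\rangle$ is a run whose corrupted set is the support of $e$. Apply Theorem 1 when $|e|\le\varepsilon n$, and Markov's inequality otherwise. ∎

In particular, with $\delta=1/10$, every state of energy density at most $\varepsilon/10$ is a universal resource for bounded-error computation.

The constant $\varepsilon$ is very small. It can be replaced by an explicit large constant if qubits are grouped into registers, using the distance amplification of Alon, Edmonds and Luby and its quantum form [25]. The resource below is an encoded version of $|\Gamma\rangle$, and lies outside the PMM in its preparation.

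**Corollary 9.** *For every $\kappa<1/4$, Theorem 1 holds for a state on $n$ registers of constant size, prepared by a constant-depth circuit, with the adversary holding any $\kappa n$ registers. Only single-qubit $X$ and $Y$ measurements are used.*

*Proof.* Let $m=2^t$. The extended Reed–Solomon code over $\mathbb F_m$ of length $m$ and dimension $m/2$ is self-dual and has distance $m/2+1$. Expand it in a self-dual basis over $\mathbb F_2$ and delete one bit. This gives a binary code $\mathcal C$ of odd length whose dual is its even-weight subcode. Its coordinates are divided into $m$ *shares*, and every nonzero word is nonzero on at least $m/2$ shares.

The CSS code with checks $\mathcal C^\perp$ encodes one qubit. Measuring all its qubits in $X$, or all in $Y$, gives a word in a known coset of $\mathcal C$, whose parity determines the logical outcome. That outcome is decoded correctly if fewer than $m/4$ shares are corrupted.

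Encode each qubit of $|\Gamma\rangle$ in this code. Distribute the shares among $n$ registers along an $m$-regular bipartite multigraph with second singular value at most $2\sqrt m$. Such graphs exist for every $n$ and can be found efficiently [26].

Suppose that a fraction $\kappa'\le\kappa$ of the registers is corrupted, and let $f(v)$ be the fraction of corrupted shares of qubit $v$. Then $f$ has mean $\kappa'$ and variance at most $4\kappa'/m\le1/m$. The set $B=\{v:f(v)\ge1/4\}$ therefore has density at most $1/(m(1/4-\kappa)^2)$, which is at most $\varepsilon$ for large constant $m$.

For $v\notin B$, every logical operator has a representative on the uncorrupted shares, and measuring those shares determines the decoded outcome. An adversary against $|\Gamma\rangle$ who holds only $B$ can thus simulate the shares of $v$. She starts from a fixed encoded state. When the outcome for $v$ is announced, she rotates this state into the corresponding logical eigenstate by acting on the uncorrupted shares, and measures them. Theorem 1 now applies. ∎

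## 4 Conclusion

We have shown that a degree-three resource of quasi-linear size in the Pauli measurement model supports universal computation when a constant fraction of all its qubits is under adversarial control. The transformation acts directly on patterns. It uses transversal teleportation for error correction, and it turns any small fixed corrupted set into local stochastic noise. The same resource gives a local Hamiltonian whose states of low energy density are all universal.

Two limitations remain. The constants are far from practical, and we do not know the optimal tolerable fraction. The construction also needs the corrupted set to be independent of the coins, since the data qubits in use are a vanishing fraction of the resource. We leave open whether a bound on the total number of faults can suffice when they are chosen during the measurements.

## References

[1] R. Raussendorf and H. J. Briegel, Phys. Rev. Lett. **86**, 5188 (2001).

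[2] M. A. Nielsen and C. M. Dawson, Phys. Rev. A **71**, 042323 (2005).

[3] P. Aliferis and D. W. Leung, Phys. Rev. A **73**, 032308 (2006).

[4] R. Raussendorf, J. Harrington and K. Goyal, Ann. Phys. **321**, 2242 (2006).

[5] M. Silva, V. Danos, E. Kashefi and H. Ollivier, *A direct approach to fault-tolerance in measurement-based quantum computation via teleportation*, arXiv:quant-ph/0611273.

[6] E. Knill, Nature **434**, 39 (2005).

[7] N. P. Breuckmann, L. Golowich and U. Vazirani, *Fault-tolerant quantum computation with adversarial errors*, arXiv:2608.16857.

[8] W. Gay and F. Granha Jeronimo, *Fault-tolerant quantum computation with a constant fraction of adversarial errors*, arXiv:2612.29299.

[9] R. Raussendorf, S. Bravyi and J. Harrington, Phys. Rev. A **71**, 062313 (2005).

[10] D. V. Else, S. D. Bartlett and A. C. Doherty, arXiv:1207.4805.

[11] R. Raussendorf, C. Okay, D.-S. Wang, D. T. Stephen and H. Poulsen Nautrup, arXiv:1803.00095.

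[12] C. Dwork, D. Peleg, N. Pippenger and E. Upfal, SIAM J. Comput. **17**, 975 (1988).

[13] M. Bafna, D. Minzer and N. Vyas, arXiv:2407.12762; M. Bafna and D. Minzer, arXiv:2501.00337.

[14] S. Perseguers et al., Phys. Rev. A **78**, 062324 (2008).

[15] D. Harley and R. König, arXiv:2604.05870.

[16] S. H. Choe and R. König, *How to fault-tolerantly realize any quantum circuit with local operations*, arXiv:2402.13863.

[17] D. Aharonov and M. Ben-Or, SIAM J. Comput. **38**, 1207 (2008).

[18] P. Aliferis, D. Gottesman and J. Preskill, Quantum Inf. Comput. **6**, 97 (2006).

[19] D. Gottesman, *An introduction to quantum error correction and fault-tolerant quantum computation*, arXiv:0904.2557.

[20] C.-Y. Lai, Y.-C. Zheng and T. A. Brun, arXiv:1605.05647.

[21] I. Dinur, S. Evra, R. Livne, A. Lubotzky and S. Mozes, *Locally testable codes with constant rate, distance, and locality*, STOC 2022.

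[22] J. F. Fitzsimons and E. Kashefi, Phys. Rev. A **96**, 012303 (2017).

[23] M. Van den Nest, J. Dehaene and B. De Moor, Phys. Rev. A **69**, 022316 (2004).

[24] A. Lubotzky, R. Phillips and P. Sarnak, Combinatorica **8**, 261 (1988).

[25] N. Alon, J. Edmonds and M. Luby, FOCS 1995; T. Bergamaschi, L. Golowich and S. Gunn, *Approaching the quantum Singleton bound with approximate error correction*, STOC 2024.

[26] A. W. Marcus, D. A. Spielman and N. Srivastava, *Interlacing families IV*, FOCS 2015; M. B. Cohen, *Ramanujan graphs in polynomial time*, FOCS 2016.
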